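\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\bstar}{\beta^*}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Payoff-Gradient Learning Beyond M\"obius Pricing Games:\\
A Convergence Dichotomy and Exact Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
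We determine when and how fast symmetric payoff-gradient learning converges in Bayesian bidding and pricing games with a threshold allocation. Bichler, Hierhager and H\"ohener (2026) proved global convergence for M\"obius pricing games, in metrics that satisfy two regularity conditions. We remove both conditions and the M\"obius structure. If the payoff effects are one-sided Lipschitz in the action, the dynamics has a unique viscosity solution in every continuous typewise metric. Under natural sign conditions a dichotomy holds: either the rest point is unique and attracts all feasible strategies uniformly, or a generic solution fails to converge and accumulates at every rest point. Both cases occur in two-bidder auctions. Learning converges under risk aversion and under elastic demand, and it converges in finite time in all-pay auctions and with a reserve price. For every M\"obius pricing game we compute the worst-case error of Euclidean learning exactly, at every time. In a first-price auction with value density $f$, this error is $\e^{-(4f(0)+o(1))t}$ for two bidders and is asymptotic to $\kappa_{n-1}(f(0)^{n-1}t)^{-1/(n-2)}$ for $n\ge3$ bidders, with an explicit constant. The proofs rest on an optimal control formula in which the metric only sets the clock.
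\end{abstract}

\section{Introduction}

Gradient methods find equilibria of auctions reliably in computation \citep{B21}, although even the first-price auction violates the monotonicity conditions that usually explain such behavior \citep{B25}. \citet{BHH}, henceforth BHH, explained this for symmetric self-play. They showed that the payoff-gradient flow of a common strategy converges from every feasible start in the class of M\"obius pricing games.

Their theorem has three limitations. The payoff must have a special form, which excludes risk aversion, elastic demand and all-pay contests. The weight that defines the metric must be Lipschitz and must not fall too quickly in the action. And the rates are not exact: for two bidders with value density between $f_-$ and $f_+$, the exponent is only located between $f_-$ and $8f_+^2/f_-$. This paper addresses all three.

\paragraph{A motivating example: the first-price auction.}
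With two bidders and uniform values, the common bid $\alpha(t,v)$ of value $v$ evolves by $\alpha_t=-v+(v-\alpha)/\alpha_v$. Since
\[
\frac{v-\alpha}{\alpha_v}=\max_{y\ge0}\bigl\{2\sqrt{(v-\alpha)y}-y\,\alpha_v\bigr\},
\]
this is a Bellman equation. A path moves up through the values at a speed $y$ of its choice, while its bid changes at the rate $-v+2\sqrt{(v-\alpha)y}$. The learned bid is the highest bid that such a path can deliver.

Nothing here uses the linearity of the margin $v-\alpha$. Moreover, a change of metric leaves the paths unchanged and alters only their duration. These two observations drive our results.

\paragraph{Results.}
We work with \emph{threshold games}, whose direct and threshold payoff effects may be nonlinear in the action, and with arbitrary continuous typewise metrics.
\begin{enumerate}
\item \emph{Convergence.} The dynamics is well posed. All solutions converge if and only if the rest point is unique; otherwise a generic solution accumulates at every rest point (Theorem~\ref{thm:main}). This contains the convergence statements of BHH, with a stronger Lyapunov inequality and without their two conditions on the metric (Corollary~\ref{cor:mobius}).
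\item \emph{New games.} Learning converges in standard models of risk aversion, elastic demand and all-pay competition (Corollary~\ref{cor:games}). Uniqueness of the rest point cannot be dropped (Proposition~\ref{prop:two}).
\item \emph{Exact rates.} In every M\"obius pricing game, the Euclidean worst-case error is given by an exact formula (Theorem~\ref{thm:exact}). In allocation games it yields a criterion for finite-time convergence, the exact exponent in the exponential regime, and the exact constant in the algebraic regime, in every metric (Corollary~\ref{cor:rates}).
\end{enumerate}

\paragraph{Method: paths instead of shifted rest points.}
BHH trap the solution between vertical shifts of the rest point. We represent it as a value function. Nearby paths are compared in the Euclidean clock and then retimed, so the metric needs no regularity beyond continuity. A path that stays away from the top type has bounded duration. Hence the long run depends only on the initial strategy near that type, which gives the dichotomy. In M\"obius games the equation has a family of solutions that are affine in time, and the two extreme solutions are envelopes of this family.

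\paragraph{Scope: symmetric self-play.}
We keep the model and the solution concept of BHH, so all players share one strategy. We do not treat independent learners or the grid algorithm. Whether a rest point is an equilibrium is a separate, static question; see Theorem~2 of BHH.

\paragraph{Related work.}
The closest work is BHH, from which we take the payoff field, the definition of a solution, and the weighted form of the doubling argument of \citet{CL}. \citet{BH} study Lyapunov certificates for parametrized Bertrand competition. \citet{AB} and \citet{Bu} study time averages of learning in discretized auctions.

Control formulas for Hamilton--Jacobi equations that depend on the unknown go back to Herglotz; see \citet{WWY}, \citet{CCWY} and \citet{NWY}. Those works assume Lipschitz dependence on the unknown, whereas our Hamiltonian is singular and merely continuous in it. Envelope formulas are classical \citep{Hopf}, as is the use of extreme solutions in order-preserving systems \citep{Hirsch}. Oscillating tails of the initial data are a known cause of nonconvergence on unbounded domains \citep{CE,BS,Souplet}; here the top type plays the role of infinity. Our contribution is to adapt these ideas to the singular learning dynamics and to derive the dichotomy and the exact rates.

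\section{Threshold games}\label{sec:model}

\subsection{The payoff field}

Types are costs $c\in[0,1]$, actions $z$ are real, and low actions win. A selling auction is converted by $c=1-v$ and $z=1-\text{bid}$. Against an increasing rival strategy $\beta$, type $c$ earns
\[
\int_0^{x}V(z,s;c)g(s\mid c)\,ds+\int_{x}^1W(z,s;c)g(s\mid c)\,ds,\qquad x=\beta^{-1}(z),
\]
where $W$ and $V$ are the winning and losing payoffs and $g$ is the density of the relevant rival type. As shown in Section~2.1 of BHH, the derivative at $z=\beta(c)$ is
\begin{equation}\label{eq:field}
A(c,\beta(c))-\frac{J(c,\beta(c))}{\beta'(c)}.
\end{equation}
Here $A(c,z)=\int_0^cV_zg\,ds+\int_c^1W_zg\,ds$ is the \emph{direct effect}, and $J(c,z)=g(c\mid c)(W-V)(z,c;c)$ is the \emph{threshold effect}. Only \eqref{eq:field} is used below.

\subsection{Assumptions}

Fix a continuous weakly increasing \emph{anchor} $\mu$ on $[0,1]$, and put
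\[
C=\mu(1),\qquad w=C-\mu,\qquad \cK=\{(c,z):0\le c\le1,\ \mu(c)\le z\le C\}.
\]
A strategy is \emph{feasible} if it is continuous and weakly increasing with graph in $\cK$. Feasible strategies form a complete metric space in the uniform norm. The least is $\mu$, and the greatest is the constant $C$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(A1)] $A$ and $J\ge0$ are continuous on $\cK$, and $J(c,z)>0$ for $z>\mu(c)$.
\item[(A2)] For some $L\ge0$, $A(c,z)-Lz$ is weakly decreasing in $z$ and $\sqrt{J(c,z)}+Lz$ is weakly increasing in $z$.
\item[(A3)] $A(c,z)>0$ for $c<1$, and $\mu(c)-\int_0^c(J/A)(s,\mu(s))\,ds$ is weakly increasing on $[0,1)$.
\end{enumerate}
\end{assumption}

The second half of (A3) is automatic if the anchor is a break-even action, that is, if $J(c,\mu(c))=0$. The game is \emph{M\"obius} if $A=A(c)$ and $J=B(c)(z-\mu(c))$, with $A,B$ continuous on $[0,1]$ and positive on $[0,1)$. This is the standing assumption of BHH, and it implies Assumption~\ref{ass} with $L=0$.

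\subsection{Learning dynamics}

A typewise metric is described by its \emph{weight}, a continuous function $\varphi:\cK\to(0,\infty)$ with minimum $\varphi_-$ and maximum $\varphi_+$. The dynamics is
\begin{equation}\label{eq:GF}\tag{GF}
\beta_t=\varphi(c,\beta)\Bigl(A(c,\beta)-\frac{J(c,\beta)}{\beta_c}\Bigr),\qquad \beta(t,1)=C .
\end{equation}
BHH require in addition that $\varphi$ is Lipschitz in $z$ and that $\varphi(c,z)(z-\mu(c))$ is strictly increasing in $z$. This excludes, for example, the nearly multiplicative update of bids $\varphi=1-z+\epsilon$, $0<\epsilon<1$, in the first-price auction. We require neither condition.

A \emph{rest point} is a feasible strategy $r$ that is $C^1$ on $[0,1)$ and satisfies $A(c,r)r'=J(c,r)$ there. Let $\cB_T=[0,T]\times[0,1]$.

\begin{definition}[Solution]\label{def:sol}
Let $u$ be continuous on $\cB_T$ with $\mu\le u\le C$. Consider test functions $\psi\in C^1(\R^2)$ and points with $t>0$ and $c<1$, and evaluate the coefficients at $(c,u(t,c))$.
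\begin{itemize}
\item $u$ is a \emph{subsolution} if $\psi_c>0$ and $\psi_t\le\varphi(A-J/\psi_c)$ whenever $u-\psi$ attains its maximum over $\cB_T$ at such a point and $u>\mu$ there.
\item $u$ is a \emph{supersolution} if $\psi_t\ge\varphi(A-J/\psi_c)$ whenever $u-\psi$ attains its minimum over $\cB_T$ at such a point and $\psi_c>0$ there.
\end{itemize}
A \emph{solution from} $b$ equals $b$ at $t=0$ and is both a subsolution and a supersolution on every $\cB_T$.
\end{definition}

For M\"obius games this is the notion of BHH. Their extra clause $\psi_t\le\varphi A$ at the anchor holds automatically, since a maximum with $u=\mu$ forces $\psi_t\le0$. Local extrema may be used in place of global ones, by altering $\psi$ away from the point. Every rest point is a stationary solution.

\subsection{An obstruction}

In M\"obius games the rest point is unique. In threshold games this can fail.

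\begin{proposition}[Two equilibria]\label{prop:two}
Let two bidders have independent uniform values on $[0,1]$. The loser gets $0$, and a winner with value $v$ and bid $y$ gets
\[
U(v,y)=(v-y)\bigl(v^2-\tfrac94y(v-y)\bigr).
\]
The game satisfies Assumption~\ref{ass} with $\mu(c)=c$. Both $y=v/3$ and $y=2v/3$ are symmetric Bayes--Nash equilibria and rest points.
\end{proposition}

\section{Global convergence}\label{sec:conv}

Extend $A$, $J$ and $\varphi$ to $[0,1]\times\R$ by moving $z$ to the nearest point of $[\mu(c),C]$. A \emph{path} is an absolutely continuous curve $s\mapsto(t,c,z)$ on a compact interval, with $t\ge0$, $0\le c\le1$, $z\ge\mu(c)$ and, almost everywhere,
\begin{equation}\label{eq:path}
\dot t\ge0\ge\dot c,\qquad \dot z\ge\varphi A\,\dot t-2\sqrt{\varphi J\,\dot t\,|\dot c|}.
\end{equation}
It is \emph{$b$-admissible} if it starts with $z\ge C$, or with $t=0$ and $z\ge b(c)$. Put
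\begin{equation}\label{eq:value}
V^b(t,c)=\inf\{z:\text{some $b$-admissible path ends at }(t,c,z)\}.
\end{equation}
For a rest point $r$ and $e>0$, the \emph{restoring speed} at distance $e$ is
\[
\Gamma(e)=\min\Bigl\{\sgn(z-r(c))\,\varphi(c,z)\Bigl(\frac{J(c,z)}{r'(c)}-A(c,z)\Bigr):(c,z)\in\cK,\ |z-r(c)|=e\Bigr\},
\]
with $J/0=\min\emptyset=+\infty$. We write $D^+$ for the upper right Dini derivative.

\begin{theorem}[Convergence dichotomy]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\varphi$ be any weight.
\begin{enumerate}
\item[(i)] \emph{Solution.} Each feasible $b$ has exactly one solution, namely $S_tb=V^b(t,\cdot)$. It is feasible at every time and depends monotonically and continuously on $b$.
\item[(ii)] \emph{Dichotomy.} The solutions $S_t\mu$ and $S_tC$ converge uniformly to the least and the greatest rest point. Exactly one of the following holds.
\begin{enumerate}
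\item[(a)] There is one rest point $\bstar$, and the worst-case error $\cW_\varphi(t)=\sup_b\norm{S_tb-\bstar}$ tends to $0$.
\item[(b)] There are several rest points. For all $b$ in a dense $G_\delta$ set of feasible strategies, every rest point is a uniform limit of $S_tb$ along some sequence $t\to\infty$.
\end{enumerate}
Case (a) holds if $J/A$ is weakly increasing in $z$. It also holds if $A(1,C)>0$, and then $\cW_\varphi$ vanishes after a finite time.
\item[(iii)] \emph{Lyapunov inequality.} For every rest point $r$, the distance $\cE(t)=\norm{S_tb-r}$ satisfies $D^+\cE\le-\Gamma(\cE)$ whenever $\cE>0$.
\item[(iv)] \emph{The metric is a clock.} In case (a), let $\cW_1$ be the worst-case error for $\varphi\equiv1$. Then
\[
\cW_1(\varphi_+t)\le\cW_\varphi(t)\le\cW_1(\varphi_-t).
\]
For every small $\epsilon>0$ and all large $t$, the constants $\varphi_\pm$ may be replaced by $\varphi(1,C)\pm\epsilon$.
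\end{enumerate}
Parts (i) and (iii) do not need (A3).
\end{theorem}

In the auction of Proposition~\ref{prop:two}, a generic learning trajectory therefore approaches each of the two equilibria infinitely often and never settles.

For M\"obius games put $\Psi(e)=\min\{A(c)/w(c):w(c)\ge e\}$.

\begin{corollary}[M\"obius games]\label{cor:mobius}
In every M\"obius game and for every weight, case (a) holds and
\[
D^+\cE\le-\varphi_-\Psi(\cE)\,\cE\qquad\text{whenever }\cE>0.
\]
If $A\ge a_0w^p$ with $a_0>0$ and $p\ge1$, then $D^+\cE\le-\varphi_-a_0\cE^p$.
\end{corollary}

Since $\Psi$ is weakly increasing, this improves the bound $-\frac12\varphi_-\Psi(\cE/2)\cE$ of BHH. It shows that parts (i) and (ii) of their Theorem~1 hold for every continuous metric.

\begin{corollary}[Beyond M\"obius games]\label{cor:games}
Let $n\ge2$ players have independent costs with distribution $F$ and a continuous positive density on $[0,1]$. Put $Q=(1-F)^{n-1}$ and $q=-Q'$, and let $\varphi$ be any weight.
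\begin{enumerate}
\item[(a)] \emph{Risk aversion and elastic demand.} Let $\mu(c)=c$, and let the payoff be one of the following:
\begin{itemize}
\item $\upsilon(z-c)Q(x)$, with $\upsilon\in C^1[0,1]$ concave, $\upsilon(0)=0$ and $\upsilon'>0$;
\item $(z-c)D(z)Q(x)$, with $D\in C^2[0,1]$ positive, weakly decreasing and log-concave.
\end{itemize}
Then the rest point is unique. The worst-case error decays exponentially for $n=2$ and is $O(t^{-1/(n-2)})$ for $n\ge3$.
\item[(b)] \emph{All-pay auctions.} Let the payoff be $(1-c)Q(x)-(1-z)$, and let $\bstar(c)=1-\int_c^1(1-s)q(s)\,ds$. For every anchor with $\mu(1)=1$ and $\mu-\bstar$ weakly increasing, all solutions equal $\bstar$ after a common finite time.
\end{enumerate}
\end{corollary}

In (b), any continuous weakly increasing $b$ with $b(1)=1$ is feasible for the anchor $\mu=b+\bstar-1$. In (a), the direct effect may be negative, as it is above the monopoly price.

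\paragraph{Proof outline.}
Appendix~\ref{app:main} proves these results. We perturb the coefficients slightly in both directions. A comparison lemma with a strict margin places every solution between the two perturbed value functions, and a retiming argument shows that these are close. The dichotomy follows from the bounded duration of paths away from the top type, together with Baire's theorem.

\section{Exact rates}\label{sec:rates}

Consider a M\"obius game with $\varphi\equiv1$. A weight that depends only on the type can be absorbed into $A$ and $B$. By monotonicity, the worst-case error is attained at $b=C$ or at $b=\mu$, so it suffices to compute these two solutions.

A solution that is affine in time has a velocity profile $\omega(c)$ with
\begin{equation}\label{eq:profile}
(A-\omega)\,d\omega=B\omega\,dc,\qquad \omega\le A .
\end{equation}
Appendix~\ref{app:rates} constructs two families of such profiles. For $\theta>0$, the profile $\omega^-_\theta$ is negative on $[0,1]$ and ends at $\omega(1)=-\theta$. For $0\le d<1$, the profile $\omega^+_d$ is positive on $[0,d]$ and ends at $\omega(d)=A(d)$. With $d=1$ for the first family, put
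\[
m_\omega(t,c)=\omega(c)\Bigl(t+\int_c^d\frac{d\mu}{\omega}\Bigr).
\]

\begin{theorem}[Exact worst case]\label{thm:exact}
In every M\"obius game with $\varphi\equiv1$, for all $t>0$ and $c<1$,
\[
S_tC(c)=\mu(c)+\sup_{\theta>0}m_{\omega^-_\theta}(t,c),\qquad
S_t\mu(c)=\min\Bigl\{\bstar(c),\ \mu(c)+\inf_{c\le d<1}m_{\omega^+_d}(t,c)\Bigr\},
\]
and $\cW_1(t)=\max\{\norm{S_tC-\bstar},\norm{\bstar-S_t\mu}\}$.
\end{theorem}

The profiles are elementary when $B=-A'$. This holds in all allocation games and in every entry of Table~1 of BHH except the affiliated one. Suppose also that $A(1)=0$, and regard $w$ as a function of $x=A(c)$. Put $\Lambda_K(s)=s+\sqrt{s^2+K}$ if $s^2+K\ge0$, and $\Lambda_K(s)=0$ otherwise. Theorem~\ref{thm:exact} then becomes
\begin{equation}\label{eq:explicit}
\cW_1(t)=\sup_{\substack{0<x\le A(0)\\ K\ge-x^2}}\sgn(K)\bigl(m_K(t,x)-m_0(t,x)\bigr),\qquad
m_K(t,x)=\frac{\int_0^x\Lambda_K\,dw-Kt}{\Lambda_K(x)} .
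\end{equation}
For $p>1$, let $\kappa_p$ be the supremum in \eqref{eq:explicit} for $t=1$ and $w(s)=s^{1/p}$, taken over all $x>0$.

\begin{corollary}[Three regimes]\label{cor:rates}
Let a M\"obius game have $B=-A'$, let $\varphi$ be any weight, and put $\varphi_0=\varphi(1,C)$.
\begin{enumerate}
\item[(a)] $\cW_\varphi$ vanishes after a finite time if and only if $\int_0^1d\mu/A<\infty$.
\item[(b)] If $A\sim a_0w$ as $c\uparrow1$, with $a_0>0$, then $t^{-1}\log\cW_\varphi(t)\to-4a_0\varphi_0$.
\item[(c)] If $A\sim a_0w^p$ as $c\uparrow1$, with $a_0>0$ and $p>1$, then $0<\kappa_p<\infty$ and
\[
\cW_\varphi(t)\sim\kappa_p\,(a_0\varphi_0t)^{-1/(p-1)} .
\]
\end{enumerate}
\end{corollary}

\paragraph{First-price auctions.}
With a continuous positive value density $f$ on $[0,1]$, we have $p=n-1$ and $a_0=f(0)^{n-1}$. Hence
\[
\cW_\varphi(t)=\e^{-(4f(0)\varphi_0+o(1))t}\quad(n=2),\qquad
\cW_\varphi(t)\sim\kappa_{n-1}\bigl(f(0)^{n-1}\varphi_0t\bigr)^{-1/(n-2)}\quad(n\ge3).
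\]
Only the density and the weight at the lowest value matter. BHH found the exponent $4$ for the pooled start in the uniform duopoly, and (b) shows that this is the worst case. A reserve price inside the support gives $A(1)>0$, and then learning reaches equilibrium in finite time.

\section{Conclusion}

For symmetric payoff-gradient learning under Assumption~\ref{ass}, global convergence is equivalent to uniqueness of the rest point. The metric has no influence on this alternative, and it affects the asymptotic speed only through its value at the top type. In M\"obius games the Euclidean worst case is known exactly. Outside that class we obtain upper bounds on the error but no exact constants.

\appendix

\section{Proof for Section~\ref{sec:model}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $U=v^3u(\rho)$ with $\rho=y/v$ and $u(\rho)=(1-\rho)(1-\frac94\rho(1-\rho))$. On $[0,1)$ we have $u>0$ and
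\[
-u'=1+\tfrac94(1-\rho)(1-3\rho)\ge\tfrac14 .
\]
The coefficients are the polynomials $A=-v^3u'(\rho)$ and $J=v^3u(\rho)$. The function $J$ increases in $z=1-y$ and vanishes at the anchor, so Assumption~\ref{ass} holds.

With $h=\rho(1-\rho)$ we have $\rho u=h(1-\frac94h)$. This is maximal exactly when $h=\frac29$, that is, at $\rho_0\in\{\frac13,\frac23\}$. The strategy $y=\rho_0v$ is a rest point because $(\rho u)'(\rho_0)=0$. Against it, a bid $y\in[0,v]$ wins with probability at most $y/\rho_0$. It therefore earns at most $v^4\rho u(\rho)/\rho_0$, with equality at $y=\rho_0v$. Bids above $v$ earn a negative amount. So both strategies are equilibria.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{app:main}

Write $a=\varphi A$ and $j=\varphi J$. The extended coefficients are bounded and uniformly continuous, and they satisfy (A2). Paths can be truncated, concatenated and shifted in time. Three moves always satisfy \eqref{eq:path}: raising $z$ at fixed $(t,c)$, lowering $c$ at fixed $(t,z)$, and waiting at fixed $c$ while $z$ rises at the rate $\norm a$. Cutting a path at its last point with $z\ge C$ shows that \eqref{eq:value} may be restricted to paths inside $\cK$.

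For $|\eta|\le1$ define
\[
A_\eta=A+\eta,\qquad \sqrt{J_\eta}=(\sqrt J-\eta)^+ ,
\]
and let $V^b_\eta$ be the value function for these coefficients. It is weakly increasing in $\eta$ and in $b$. The perturbed coefficients again satisfy (A2).

\begin{lemma}[Stability]\label{lem:stable}
Let $A$ and $J\ge0$ be continuous and satisfy (A2), and let $b$ be feasible.
\begin{enumerate}
\item[(a)] $V^b_\eta$ lies in $[\mu,C]$, equals $b$ at $t=0$, and is weakly increasing in $c$. Moreover $|V^b_\eta(t+h,c)-V^b_\eta(t,c)|\le M(h+\sqrt h)$, with $M$ independent of $b$ and $\eta$.
\item[(b)] For $T,\epsilon>0$ there is $\eta>0$ such that, for all $t\le T$ and all feasible $b',b''$ within $\eta$ of $b$,
\[
V^{b'}_\eta\bigl(t,c+\eta(1-c)\bigr)\le V^{b''}_{-\eta}(t,c)+\epsilon .
\]
\item[(c)] Every $V^b_\eta$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Constant paths give $V\le C$ and $V(0,\cdot)\le b$. A path with constant $t$ has $\dot z\ge0$, so $V(0,\cdot)=b$. Lowering $c$ gives monotonicity, and waiting gives $V(t+h,c)\le V(t,c)+Mh$.

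An admissible path that ends at $(t+h,c)$ either passes through time $t$ at a type $c'\ge c$, or starts later with $z\ge C$. At that point $z\ge V(t,c)$. By the Cauchy--Schwarz inequality, $z$ then falls by at most $M(h+\sqrt h)$.

(b) \emph{Idea.} We lift a path while keeping its Euclidean time, and then recompute its duration.

Fix $\delta>0$ and write $\tilde c=c+\eta(1-c)$. By (A2) and uniform continuity, the following hold for all small $\eta$, all $(c,z)$ and all $e\ge\delta$:
\begin{gather*}
A_\eta(\tilde c,z+e)\le A_{-\eta}(c,z)+(L+1)e,\qquad
\sqrt{(1-\eta)J_\eta(\tilde c,z+e)}\ge\sqrt{J_{-\eta}(c,z)}-(L+1)e,\\
\mu(\tilde c)\le\mu(c)+\delta,\qquad b'(\tilde c)\le b''(c)+\delta .
\end{gather*}
Take a $b''$-admissible path for $(A_{-\eta},J_{-\eta})$ that ends at a time at most $T$. Define
\[
\sigma=\int_0^s\varphi(c,z)\,\dot t,\qquad e=\delta\,\e^{2(L+1)(\sigma+c(0)-c)},\qquad
\tilde z=z+e,\qquad \tilde t=t(0)+\int_0^s\frac{\dot\sigma}{\varphi(\tilde c,\tilde z)} .
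\]
Since $\dot e\ge(L+1)e\,\bigl(\dot\sigma+2\sqrt{\dot\sigma|\dot c|}\bigr)$, the inequalities above give
\[
\dot{\tilde z}\ge A_\eta(\tilde c,\tilde z)\,\dot\sigma-2\sqrt{J_\eta(\tilde c,\tilde z)\,\dot\sigma\,|\dot{\tilde c}|}.
\]
So $(\tilde t,\tilde c,\tilde z)$ is a $b'$-admissible path for $(A_\eta,J_\eta)$. We have $e\le\delta\e^{2(L+1)(\varphi_+T+1)}$. By uniform continuity of $\varphi$, also $|\tilde t-t|\to0$ as $\delta,\eta\to0$, uniformly over paths. The time estimate in (a) now gives the claim.

(c) By (b) and monotonicity, $V^b(t,\cdot)$ varies by at most $\epsilon$ on every interval $[c,c+\eta(1-c)]$. So it is continuous on $[0,1)$, and it is continuous at $1$ because $\mu\le V^b\le C$. With (a), $V^b$ is jointly continuous. The same argument applies to the perturbed coefficients.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
Under (A1) and (A2), $V^b_\eta$ is a supersolution for $(A_\eta,J_\eta)$. If $\eta\le0$, it is also a subsolution.
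\end{lemma}

\begin{proof}
We drop $\eta$ and $b$ from the notation. Let $(t_*,c_*)$ be the contact point and $z_*=V(t_*,c_*)$. Stars denote values at this point.

\emph{Step 1: subsolution.} Let $V-\psi$ be maximal there, with $z_*>\mu(c_*)$, so that $j_*>0$. Fix $y\ge0$ and $\epsilon>0$. For small $h>0$, start at $(t_*-h,c_*+hy^2)$ at height $V+h^2$, and move for time $h$ with $\dot t=1$, $\dot c=-y^2$ and $\dot z=a_*-2\sqrt{j_*}\,y+\epsilon$. By continuity this is a path, and it extends an admissible one. Comparing $V$ at its two ends and letting $h\to0$ and $\epsilon\to0$ gives
\[
\psi_t\le a_*-2\sqrt{j_*}\,y+\psi_cy^2\qquad\text{for all }y\ge0 .
\]
This forces $\psi_c>0$. The choice $y=\sqrt{j_*}/\psi_c$ gives $\psi_t\le a_*-j_*/\psi_c$.

\emph{Step 2: supersolution.} Let $V-\psi$ be minimal there, with $\psi_c>0$. Then $z_*<C$, since otherwise $V-\psi$ would decrease to the right of $c_*$. Suppose that $\psi_t<a_*-j_*/\psi_c$. Then the form $(a-\psi_t)X^2-2\sqrt j\,XY+\psi_cY^2$ is uniformly positive definite near $(t_*,c_*,z_*)$. So there is $\gamma>0$ such that, along paths in this neighborhood,
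\[
\tfrac{d}{ds}\bigl(z-\psi(t,c)\bigr)\ge\gamma(\dot t+|\dot c|).
\]
Fix a small $h>0$, and take an admissible path that ends at $(t_*,c_*)$ with $z<z_*+\gamma h$. Along every path $\dot z\ge-M(\dot t+|\dot c|)$, and along every admissible path $z\ge V$. Hence any final piece with $\int(\dot t+|\dot c|)\le h$ stays in the neighborhood. It also has $t>0$ and $z<C$, so it does not contain the starting point. A final piece with $\int(\dot t+|\dot c|)=h$ therefore exists.

At the start of this piece, $z-\psi\ge V-\psi\ge z_*-\psi_*$. Along it, $z-\psi$ gains at least $\gamma h$. So the path ends with $z\ge z_*+\gamma h$, a contradiction.
\end{proof}

\begin{lemma}[Comparison with a margin]\label{lem:compare}
Let $\eta>0$ and $(\eta_1,\eta_2)\in\{(-\eta,0),(0,\eta)\}$. Let $u_1$ be a subsolution for $(A_{\eta_1},J_{\eta_1})$ and $u_2$ a supersolution for $(A_{\eta_2},J_{\eta_2})$ on $\cB_T$. If $u_1\le u_2$ at $t=0$, then $u_1\le u_2$.
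\end{lemma}

\begin{proof}
\emph{Idea.} A large discount rate selects a point where the gap is positive but tiny. There the margin exceeds the oscillation of the coefficients.

Write $a_i=\varphi A_{\eta_i}$ and $j_i=\varphi J_{\eta_i}$. By uniform continuity there is $\rho>0$ with
\begin{equation}\label{eq:margin}
a_1(c,z_1)<a_2(c',z_2),\quad j_1(c,z_1)\ge j_2(c',z_2)\qquad\text{if }|c-c'|+|z_1-z_2|\le2\rho .
\end{equation}
Suppose that $u_1>u_2$ somewhere, and let $t_0$ be the infimum of the times at which this happens. Then $u_1\le u_2$ up to time $t_0$, and $u_1-u_2<\rho$ for some time afterwards. So for large $\lambda$, every maximum point of $\e^{-\lambda t}(u_1-u_2)$ has $0<u_1-u_2<\rho$. At such a point $t>0$, $c<1$ and $u_1>\mu$.

Fix this $\lambda$, and maximize
\[
\e^{-\lambda t}\bigl(u_1(t,c)-u_2(t',c')\bigr)-\frac{(t-t')^2+(c-c')^2}{2\iota}
\]
over $\cB_T\times\cB_T$. Along a sequence $\iota\to0$, both points converge to a maximum point as above. Put $z_1=u_1(t,c)$, $z_2=u_2(t',c')$, $\xi=\e^{\lambda t}(c-c')/\iota$ and $\tau=\e^{\lambda t}(t-t')/\iota$. Freezing one point at a time gives test functions with gradients $(\tau+\lambda(z_1-z_2),\xi)$ for $u_1$ and $(\tau,\xi)$ for $u_2$. For small $\iota$, the subsolution condition gives $\xi>0$, and then the supersolution condition applies. Subtracting the two inequalities gives
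\[
\lambda(z_1-z_2)+\bigl(a_2(c',z_2)-a_1(c,z_1)\bigr)+\frac{j_1(c,z_1)-j_2(c',z_2)}{\xi}\le0 .
\]
This contradicts $z_1>z_2$ and \eqref{eq:margin}.
\end{proof}

\begin{lemma}[Rest curves]\label{lem:curves}
Let Assumption~\ref{ass} hold. Let $d<1$, or let $d=1$ and $A(1,C)>0$. For $z\in[\mu(d),C]$, the equation $r'=(J/A)(c,r)$ has a unique solution $r_{d,z}$ on $[0,d]$ with $r(d)=z$. It lies in $[\mu,C]$ and is weakly increasing and continuous in $z$. Moreover there is $T_d<\infty$ such that:
\begin{enumerate}
\item[(a)] a path in $\{c\le d\}$ that is at or above $r_{d,z}$ at some point remains so;
\item[(b)] the graph of $r_{d,z}$, traversed toward lower types, is a path of duration at most $T_d$;
\item[(c)] every path in $\cK\cap\{c\le d\}$ has duration at most $T_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\le d$, the ratio $R=J/A$ is bounded and continuous. By (A2), $R(c,z)+L_dz$ is weakly increasing in $z$ for some $L_d$. Peano's theorem gives a solution $r$, and $r\le C$ because $R\ge0$. If $r<\mu$ on $[c,c')$ and $r(c')=\mu(c')$, then (A3) gives
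\[
r(c)=\mu(c')-\int_c^{c'}R(s,\mu(s))\,ds\ge\mu(c),
\]
which is absurd. So $r\ge\mu$.

With $\dot t=(j/a^2)|\dot c|$, the graph of $r$ satisfies \eqref{eq:path} with equality. This proves (b). Completing the square in \eqref{eq:path} shows that every path satisfies
\[
\dot z\ge-R|\dot c|,\qquad \dot z\ge\tfrac12a\,\dot t-2R|\dot c| .
\]
The second inequality gives (c), because $a$ is bounded below and $z$ is bounded. By the first, $\Delta=r(c)-z$ satisfies $\dot\Delta\le L_d\Delta|\dot c|$ wherever $\Delta>0$. So $\Delta^+$ grows along the path by at most the factor $\e^{L_d}$. This gives (a). Applied to the paths in (b), it also gives uniqueness, monotonicity and continuity in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i)} By Lemmas~\ref{lem:stable} and~\ref{lem:exist}, $V^b$ is a solution with feasible time slices. It is monotone in $b$ by \eqref{eq:value} and continuous in $b$ by Lemma~\ref{lem:stable}(b). Any solution $\beta$ from $b$ satisfies $V^b_{-\eta}\le\beta\le V^b_\eta$ by Lemma~\ref{lem:compare}. Both bounds tend to $V^b$ as $\eta\to0$, by Lemma~\ref{lem:stable}(b). So $\beta=V^b$. In particular $S_tr=r$ for every rest point $r$.

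\emph{(ii) Step 1: trapping.} For $t>T_d$ and every feasible $b$,
\begin{equation}\label{eq:trap}
r_{d,\mu(d)}\le S_tb\le r_{d,C}\qquad\text{on }[0,d].
\end{equation}
The upper bound is delivered by the path of Lemma~\ref{lem:curves}(b), started on the cap at a suitable time. For the lower bound, consider an admissible path in $\cK$ that ends at time $t$ and at a type $c\le d$. By Lemma~\ref{lem:curves}(c), it starts on the cap or passes through the type $d$. In both cases Lemma~\ref{lem:curves}(a) keeps it above $r_{d,\mu(d)}$.

\emph{Step 2: the extreme rest points.} As $d\uparrow1$, the curves $r_{d,\mu(d)}$ increase and the curves $r_{d,C}$ decrease. They are equi-Lipschitz on compact subsets of $[0,1)$. So they converge locally uniformly to solutions $\underline r$ and $\overline r$ of the rest-point equation. These lie in $[\mu,C]$ and hence extend continuously to $c=1$. Every rest point lies between them.

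Monotonicity gives $S_t\mu\le\underline r$ and $S_tC\ge\overline r$. Together with \eqref{eq:trap} and $w(c)\to0$ as $c\uparrow1$, this shows that $S_t\mu\to\underline r$ and $S_tC\to\overline r$ uniformly. If $\underline r=\overline r$, then (a) follows from $S_t\mu\le S_tb\le S_tC$.

\emph{Step 3: the dynamics forgets all but the top types.} Suppose that $b$ agrees with a rest point $r$ on $[d,1]$, where $d<1$. We claim that $S_tb=r$ for $t>T_d$.

A path that ends at a type $c\ge d$ visits only types in $[d,1]$. So $S_tb=S_tr=r$ on $[d,1]$ at all times. Now let $c<d$. As in Step~1, an admissible path in $\cK$ starts on the cap or passes through the type $d$, where its height is at least $r(d)$. It therefore ends at or above $r(c)$.

Conversely, at every time there are admissible paths that end at the type $d$ with a height $z\in[r(d),C]$ arbitrarily close to $r(d)$. Continuing along $r_{d,z}$ gives $S_tb(c)\le r_{d,z}(c)$, and we let $z\to r(d)$.

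\emph{Step 4: genericity.} The strategies of Step~3 are dense. Indeed, given a feasible $b$ and $\epsilon>0$, choose $d<1$ with $w(d)<\epsilon$. For large $N$, the feasible strategy
\[
\max\bigl\{\min\{b,\mu(d)\},\ \mu,\ r-N(d-c)^+\bigr\}
\]
lies within $\epsilon$ of $b$ and equals $r$ on $[d,1]$. So for each integer $k\ge1$, the open set
\[
\{b:\norm{S_tb-r}<1/k\text{ for some }t\ge k\}
\]
is dense. Intersect these sets over all $k$ and over a countable dense set of rest points. Baire's theorem gives (b).

\emph{Step 5: the two criteria.} If $J/A$ is weakly increasing in $z$, then $\overline r-\underline r\ge0$ is weakly increasing and vanishes at $c=1$. So it is zero. If $A(1,C)>0$, then \eqref{eq:trap} applies with $d=1$, and its two sides coincide.

\emph{(iii)} If $r'(c)=0$, then $J(c,r(c))=0$ and so $r(c)=\mu(c)$. Hence the function minimized in the definition of $\Gamma$ is continuous, with values in $(-\infty,\infty]$, on the part of $\cK$ where $z\ne r(c)$. It follows that $\Gamma$ is lower semicontinuous.

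Let $\cE(t_0)>0$ and $\gamma<\Gamma(\cE(t_0))$. For $t_1>t_0$ close to $t_0$, we have $\cE>0$ and $\Gamma(\cE)>\gamma$ on $[t_0,t_1]$. Suppose that $\cE(t_1)+\gamma t_1>\cE(t_0)+\gamma t_0$, and write $\beta=S_tb$. Then $|\beta-r|+\gamma t$ attains its maximum over $[t_0,t_1]\times[0,1]$ at a point with $t>t_0$, $c<1$ and $|\beta-r|=\cE(t)$.
\begin{itemize}
\item If $\beta>r$ there, the subsolution test with $\psi=r-\gamma t$ gives $\gamma\ge j/r'-a$.
\item If $\beta<r$ there, then $r>\mu$ and $r'>0$. The supersolution test with $\psi=r+\gamma t$ gives $\gamma\ge a-j/r'$.
\end{itemize}
In both cases $\gamma\ge\Gamma(\cE(t))$, a contradiction. So $D^+\cE(t_0)\le-\gamma$.

\emph{(iv)} The substitution $\dot\sigma=\varphi\dot t$ turns \eqref{eq:path} into its Euclidean version. So the same curves $(c,z)$ in $\cK$ carry paths for all weights. Let $\tau$ and $\sigma$ be the durations of a path for $\varphi$ and for the Euclidean weight. Among paths in $\cK$ that end at the type $c$:
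\begin{itemize}
\item $S_tC(c)$ is the infimum of the final height over those that start on the cap and have $\tau\le t$;
\item $S_t\mu(c)$ is the infimum over those that start on the cap or have $\tau\ge t$.
\end{itemize}
Since $\varphi_-\tau\le\sigma\le\varphi_+\tau$, each of these lies between the corresponding Euclidean solutions at the times $\varphi_-t$ and $\varphi_+t$. This proves the first claim.

Next choose $d<1$ with $|\varphi-\varphi(1,C)|\le\epsilon/2$ on $\cK\cap\{c\ge d\}$. By Lemma~\ref{lem:curves}(c), $|\sigma-\varphi(1,C)\tau|\le\epsilon\tau/2+M$ for a constant $M$. For large $t$, therefore, $\tau\le t$ implies $\sigma<(\varphi(1,C)+\epsilon)t$, and $\tau\ge t$ implies $\sigma>(\varphi(1,C)-\epsilon)t$. The same comparison gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mobius}]
The ratio $J/A$ increases in $z$, so case (a) holds. Let $|z-\bstar(c)|=e$, so that $w(c)\ge e$. The quantity minimized in $\Gamma$ equals $\varphi Ae/(\bstar-\mu)\ge\varphi_-Ae/w$. So $\Gamma(e)\ge\varphi_-\Psi(e)e$. If $A\ge a_0w^p$, then $\Psi(e)\ge a_0e^{p-1}$.
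\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:games}]
(a) \emph{Step 1: a common form.} In both games $A=Qg\chi$ and $J=qgu$. Under risk aversion $(g,u,\chi)=(1,\upsilon(z-c),\upsilon'(z-c))$. Under elastic demand $(g,u,\chi)=(D(z),z-c,1-(z-c)h(z))$, where $h=-D'/D\ge0$ is weakly increasing. In each case $g>0$, $\chi$ is weakly decreasing in $z$, and $u$ vanishes at $z=c$ and has a slope between two positive constants. Conditions (A1) and (A2) hold.

\emph{Step 2: a rest point.} Replace $\chi$ by $\max\{\chi,\epsilon\}$. The modified game satisfies Assumption~\ref{ass}, so it has a rest point $r$. We claim that $\chi(c,r(c))\ge\epsilon$ for small $\epsilon$, so that $r$ is a rest point of the original game.

This is clear under risk aversion. Under elastic demand, let $\epsilon\le\frac12$. Wherever $\chi(c,r(c))<\epsilon$, we have $r-c>1/(2h(1))$. Since $q/Q$ is bounded below, $r'=q(r-c)/(Q\epsilon)\ge1$ there if $\epsilon$ is small. So $\chi(c,r(c))$ is weakly decreasing wherever it is below $\epsilon$, and it could never return to its final value $\chi(1,1)=1$. This proves the claim.

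Also $r(c)>c$ for $c<1$, since otherwise $r'(c)=0$ and $r$ would fall below the anchor.

\emph{Step 3: the rate.} Let $|z-r(c)|=e$, so that $w(c)\ge e$. The rest-point equation and the monotonicity of $\chi$ give
\[
\sgn(z-r)\Bigl(\frac J{r'}-A\Bigr)\ge Qg\,\chi(c,r)\,\frac{|u(c,z)-u(c,r)|}{u(c,r)}\ge\gamma\,\frac{Qe}{w}\ge\gamma'e^{n-1}
\]
for constants $\gamma,\gamma'>0$. Theorem~\ref{thm:main}(iii) gives $D^+\cE\le-\varphi_-\gamma'\cE^{n-1}$ for every solution. The rates follow, and so does the uniqueness of the rest point.

(b) Here $A\equiv1$ and $J=(1-c)q(c)$. Assumption~\ref{ass} holds and $A(1,C)>0$, so Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\section{Proofs for Section~\ref{sec:rates}}\label{app:rates}

\paragraph{The profiles.}
Let $\omega^-_\theta$ solve $\omega'=B\omega/(A-\omega)$ backward from $\omega(1)=-\theta$. We have $0\le|\omega|'\le\min\{B,B|\omega|/A\}$. So this solution exists and is negative on $[0,1]$, and it satisfies $\theta-\norm B\le|\omega|\le\theta$. It depends continuously on $\theta$.

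For $d<1$, take any solution of
\[
\frac{dc}{d\omega}=\frac{(A(c)-\omega)^+}{B(c)\,\omega},\qquad c=d\text{ at }\omega=A(d),
\]
for decreasing $\omega$. The function $c(\omega)$ would be constant on any interval where $\omega>A(c)$, so such an interval cannot be entered, and $\omega\le A(c)$ throughout. Then $c(\omega)$ is strictly increasing. It reaches $c=0$ at a positive $\omega$, because $1/\omega$ is not integrable at $0$. Its inverse is $\omega^+_d$.

In both families, $|\omega|$ is continuous and increasing, and \eqref{eq:profile} holds as an identity of measures.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Idea.} Each profile gives a quantity that increases along all paths and is constant along a family of optimal ones.

\emph{Step 1: a monotone quantity.} Fix a profile, and put $P=A-\omega\ge0$, $\Lambda=1/|\omega|$ and $m=z-\mu(c)$. Along a path in $\cK\cap\{c\le d\}$, consider
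\[
\Phi=\Lambda(c)\bigl(m-m_\omega(t,c)\bigr)=\Lambda m-\int_c^d\Lambda\,d\mu-\sgn(\omega)\,t .
\]
The terms in $d\mu$ cancel in its differential, so $d\Phi=\Lambda\,dz+m\,d\Lambda-\Lambda\omega\,dt$. The measure $d\Lambda$ is nonnegative along the path. Let $\Lambda\rho$ be the density of its absolutely continuous part. By \eqref{eq:profile}, $P\rho=B|\dot c|$. Hence \eqref{eq:path} gives
\begin{equation}\label{eq:square}
d\Phi\ge\Lambda\Bigl(\sqrt{P\dot t}-\sqrt{m\rho}\Bigr)^2ds\ge0 .
\end{equation}
Conversely, call a curve a \emph{characteristic} if $t$, $c$ and $\Lambda$ are absolutely continuous along it, $m=m_\omega$, and $P\dot t=m\rho$. Then $d\Phi=0$ gives $\dot z=(A-2P)\dot t$, and $Bm\dot t|\dot c|=(P\dot t)^2$. So a characteristic with $m\ge0$ and $\dot c\le0$ is a path as long as $z\le C$.

\emph{Step 2: lower bounds.} For a negative profile, $m_\omega\le\int_c^1d\mu=w(c)$. So $\Phi\ge0$ on the cap, and \eqref{eq:square} gives $S_tC\ge\mu+m_\omega$.

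A $\mu$-admissible path that starts on the cap ends at or above $S_tC\ge\bstar$. Any other one starts at $t=0$ at a type $d\in[c,1)$. There $\Phi\ge0$ for the profile $\omega^+_d$, so the path ends at or above $\mu+m_{\omega_d^+}$.

\emph{Step 3: the upper bound for $S_tC$.} For $\omega=\omega^-_\theta$, solve the linear equation $-dt/dc=Bm_\omega(t,c)/P^2$ backward from $t=0$ at $c=1$. This defines a characteristic that starts with $m=0$. Along it,
\[
dz=-\frac{(2P-A)B}{P^2}\,m\,|dc|,\qquad dm=|d\mu|+dz,\qquad 2P>A .
\]
This linear equation for $m$ has a nonnegative source, so $m\ge0$, and then $z\le C$. The characteristic is therefore an admissible path.

Its arrival time $t_\theta$ at the type $c$ is continuous in $\theta$. It tends to $0$ as $\theta\to\infty$, because $P\ge\theta-\norm B$. If $t_\theta=t$ for some $\theta$, then $S_tC(c)\le\mu(c)+m_{\omega_\theta^-}(t,c)$. Otherwise $t_\theta<t$ for all $\theta$. Starting the path later then gives
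\[
S_tC(c)-\mu(c)\le m_{\omega^-_\theta}(t_\theta,c)\le m_{\omega^-_\theta}(t,c)+\theta t ,
\]
and we let $\theta\to0$.

\emph{Step 4: the upper bound for $S_t\mu$.} Monotonicity gives $S_t\mu\le\bstar$. Fix $d\in[c,1)$ and use the value $\omega$ of $\omega^+_d$ as the type coordinate. Solve
\[
\frac{d\omega}{dt}=-\frac{P\omega}{m_\omega}
\]
backward in time from the point $(t,c)$. The right side is continuous at positive times, because $m_\omega\ge\omega t>0$, and it vanishes at $\omega=A(d)$. So there is a monotone solution with values at most $A(d)$, and it extends continuously to time $0$.

This is a characteristic with $m\ge0$. If it stays below the cap, it is $\mu$-admissible. Otherwise its part after the last point with $z\ge C$ is $\mu$-admissible. In both cases $S_t\mu(c)\le\mu(c)+m_{\omega^+_d}(t,c)$.

The formula for $\cW_1$ follows from $S_t\mu\le S_tb\le S_tC$.
\end{proof}

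\begin{proof}[Proof of \eqref{eq:explicit} and Corollary~\ref{cor:rates}]
By Theorem~\ref{thm:main}(iv) it suffices to treat $\varphi\equiv1$. If $A(1)>0$, the integral in (a) is finite and Theorem~\ref{thm:main}(ii) gives finite-time convergence. So let $A(1)=0$, and write $\bar x=A(0)$.

\emph{Step 1: the explicit formula.} Since $B\,dc=-dx$, the profiles can be taken as
\[
\omega=x-\sqrt{x^2+K}=-K/\Lambda_K(x),
\]
with $K=\theta^2$ for $\omega^-_\theta$ and $K=-A(d)^2$ for $\omega^+_d$. Then $m_\omega=m_K$. The rest-point equation reads $(x(C-\bstar))_x=w$, so $\bstar-\mu=x^{-1}\int_0^xs\,dw=m_0$. This proves \eqref{eq:explicit}.

\emph{Step 2: a kernel.} Let $K\ne0$ and $y=\sqrt{|K|}$. The expression in \eqref{eq:explicit} equals
\begin{equation}\label{eq:kernel}
E=\frac{y^2}{\Lambda_K(x)}\Bigl(\int_0^xk\,dw-t\Bigr),\qquad k(s)=\frac1K\Bigl(\Lambda_K(s)-\frac sx\Lambda_K(x)\Bigr).
\end{equation}
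If $s^2+K\ge0$, then $\Lambda_K(s)=2s+K/\Lambda_K(s)$, so $k=1/\Lambda_K(s)-s/(x\Lambda_K(x))$. Otherwise $k=s\Lambda_K(x)/(xy^2)$. Hence, for $s\le x$,
\begin{equation}\label{eq:kbounds}
\begin{gathered}
0\le k\le\frac2{\max\{s,y\}},\qquad k\le\frac1{2s-y}\ \text{ if }s\ge y,\\
k\ge\frac1{2s+y}-\frac1x\ \text{ if }K>0 .
\end{gathered}
\end{equation}
Also $\Lambda_K(x)\ge x$.

\emph{(a)} Let $I=\int_0^{\bar x}dw/s=\int_0^1d\mu/A$. If $I<\infty$, then $E\le0$ for all $t\ge2I$. If $I=\infty$, take $x=\bar x$ and let $K\downarrow0$. Then $\int k\,dw\to\infty$, so $E>0$ for some $K$, whatever $t$ is.

\emph{(b)} Here $w(s)\sim\lambda s$ with $\lambda=1/a_0$. For $\epsilon>0$ there is $M$ with $w(s)\le(\lambda+\epsilon)s+Ms^2$ on $[0,\bar x]$. Split the integral in \eqref{eq:kernel} at $s=Ny$, with $N$ large. Use the first bound of \eqref{eq:kbounds} below this point and the second above it, and integrate by parts. For every $\lambda'>\lambda$ this gives a constant $M'$, independent of $x$ and $K$, such that
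\[
\int_0^xk\,dw\le M'+\frac{\lambda'}2\log^+\frac xy .
\]
With $\rho=y/x$ and $t>M'$, it follows that
\[
E\le\bar x\rho^2\Bigl(\frac{\lambda'}2\log^+\frac1\rho+M'-t\Bigr)^+\le\frac{\bar x\lambda'}4\,\e^{-4(t-M')/\lambda'} .
\]
Conversely, take $x=\bar x$, $K=y^2$ and $y=\e^{-2t/\lambda'}$ with $\lambda'<\lambda$. The last bound of \eqref{eq:kbounds} gives $\int k\,dw\ge(\lambda/2+o(1))\log(1/y)$, which exceeds $t+1$ for large $t$. So $E\ge\e^{-4t/\lambda'}/(2\bar x+1)$. Letting $\lambda'\to\lambda$ proves (b).

\emph{(c)} Here $w(s)\sim\lambda s^{1/p}$ with $\lambda=a_0^{-1/p}$. Define $\delta$ by $t=\lambda\delta^{1/p-1}$, and put $w_\delta(s)=w(\delta s)/(\lambda\delta^{1/p})$. Rescaling $x$ by $\delta$ and $K$ by $\delta^2$ shows that $\cW_1(t)$ equals $\lambda\delta^{1/p}=(a_0t)^{-1/(p-1)}$ times the supremum in \eqref{eq:explicit} for $w_\delta$, at time $1$ and over $x\le\bar x/\delta$.

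As $t\to\infty$, $w_\delta\to s^{1/p}$ locally uniformly, and $w_\delta\le Ms^{1/p}$ for a constant $M$. After an integration by parts, $m_K(1,x)+K/\Lambda_K(x)$ equals $w(x)$ minus the integral of $w$ against a measure of mass at most one on $[0,x]$. So on bounded sets of $x$ the function $E$ converges, uniformly in $K$, and it is bounded above by $w(x)$.

It remains to control large $x$. By \eqref{eq:kbounds},
\[
\int_0^xk\,dw_\delta\le2M\int_y^\infty s^{1/p-2}\,ds=M'y^{1/p-1},\qquad\text{so}\qquad
E\le\frac{y^2}x\bigl(M'y^{1/p-1}-1\bigr)^+\le\frac{M''}x .
\]
The same bound holds for $w(s)=s^{1/p}$. Hence $\kappa_p$ is finite, and the rescaled suprema converge to $\kappa_p$. Finally $\kappa_p>0$ by the argument for (a), since $\int_0^1s^{1/p-2}\,ds=\infty$.
\end{proof}

\end{document}
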